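\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\ii{\mathbf{i}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\fg{\mathfrak{g}}
\def\pd{\partial}
\def\bpd{\overline{\partial}}
\def\rH{\mathrm{H}}
\def\PV{\mathrm{PV}}
\def\HPV{\mathrm{HPV}}
\def\HDF{\mathrm{HDF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
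\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof and a correction of the TFT axioms\\
for differential models of B-type Landau-Ginzburg theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babalic, Doryn, Lazaroiu and Tavakol state that their Dolbeault model
of a Landau-Ginzburg pair with compact critical set satisfies the
axioms of an open-closed topological field theory, leaving aside
non-degeneracy and the Cardy constraint. We show that one clause of
this statement is false: the bulk-boundary maps need not preserve the
wedge product. We give a short proof of all the other clauses (after
fixing an overall sign) and we prove the remaining one, for every such
pair, once the wedge product is corrected by canonical lower order
terms. The proof rests on one homotopy operator and one commutator
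identity. It uses no sheaf theory.
\end{abstract}

\tableofcontents

\section{Introduction}

A Landau-Ginzburg pair $(X,W)$ consists of a connected non-compact
K\"ahlerian manifold $X$ of complex dimension $d$ with trivial
canonical bundle and of a non-constant holomorphic function $W$ on
$X$. When the critical set $Z_W$ is compact, the physical arguments of
\cite{HL} predict that $(X,W)$ determines an open-closed topological
field theory (TFT). By \cite{L}, such a theory is encoded by an
algebraic structure known as a TFT datum. Reference \cite{BDLT} builds
a candidate:
\begin{equation}
\label{system}
(\HPV(X,W),\ \HDF(X,W),\ \Tr,\ \tr,\ e)
\end{equation}
out of twisted Dolbeault complexes. Its main result
\cite[Theorem 1.1]{BDLT} asserts that \eqref{system} has every property
required of a TFT datum other than non-degeneracy of the traces and the
Cardy constraint. We list these properties in Section \ref{sec:model}.
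They are finiteness (A1), parity and cyclicity of the traces (A2),
unitality and centrality of the bulk-boundary maps $e_a$ (A3) and
multiplicativity of the $e_a$ (A4).

The proof in \cite[Section 10]{BDLT} addresses (A1) and (A2), but does
not verify (A3) or (A4). The formula of loc.\ cit.\ gives
$e_a(1)=(-1)^{d(d-1)/2}$, so (A3) requires a change of sign, which we
make throughout (see Appendix \ref{app:kernel}). Property (A4) is false
in general, so {\em the theorem cannot be proved exactly as printed}.
We prove the following corrected form, which has the same hypothesis
and yields the same list of axioms.

\begin{Theorem}
\label{thm:main}
Let $(X,W)$ be a Landau-Ginzburg pair with compact critical set.
\begin{enumerate}
\item The system \eqref{system} satisfies {\rm (A1)}, {\rm (A2)} and
{\rm (A3)}, with signature $d$ mod $2$. In particular, $\HPV(X,W)$ and
all morphism spaces of $\HDF(X,W)$ have finite dimension.
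\item The space $\HPV(X,W)$ carries a canonical product $\star$, equal
to the wedge product up to terms of lower polyvector rank, for which
\eqref{system} satisfies all of {\rm (A1)--(A4)}.
\item If $TX$ has a holomorphic connection near $Z_W$ (for instance, if
$Z_W$ is finite), then $\star$ is the wedge product.
\end{enumerate}
\end{Theorem}

\noindent The next result shows that a correction is necessary and that
no rescaling of $e$ can provide it.

\begin{Theorem}
\label{thm:counter}
Let $Y$ be a projective K3 surface, $X=Y\times Y\times\C$ and $W=w^2$,
where $w$ is the coordinate on $\C$. Then there are an object $a$ of
$\HDF(X,W)$ and an even class $u\in\HPV(X,W)$ such that $u\wedge u=0$
but $e_a(u)^2\neq 0$, for every K\"ahler metric on $X$.
\end{Theorem}

In \cite{BDLT}, finiteness is derived from the theory of coherent
analytic sheaves, including Grauert's direct image theorem, by separate
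arguments in the bulk and boundary sectors. Two more arguments reduce
to compact supports, and the maps $e_a$ are studied through a disk
algebra and an extended disk algebra. The later papers
\cite{survey,DL} quote these results and we know of no other proof.
Below, one homotopy replaces the first four arguments; it needs only
Fourier series, the lemmas of Sobolev and Rellich and Riesz's theorem
on compact operators. The properties of $e$ come from differentiating
the equation $\delta t=0$ and, in the case of (A4), from the classical
Poincar\'e-Birkhoff-Witt (PBW) theorem. We take only definitions from
\cite{BDLT}.

Most of the ingredients have a history. Cutting off a contraction
defined away from $Z_W$ is the method of \cite{LLS,Sh,BDLT}. Patching
local parametrices is standard for elliptic complexes \cite{AB}, while
deducing finiteness from a compact operator goes back to \cite{CS}. The
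interpretation of Atiyah classes as a Lie algebra action is due to
Kapranov \cite{Ka} and was developed in \cite{Ma,RW}. The closest work
to Sections \ref{sec:e} and \ref{sec:star} is that of Kim and
Polishchuk \cite{KP}. They introduced the Lie algebra $\fg$ used below
and its action on global matrix factorizations, gave a Dolbeault
representative of that action and identified $U(\fg)/(c-1)$ with
sheafified Hochschild cohomology in the algebraic setting. We prove
directly the few facts about $\fg$ that we need. The use of PBW in a
tensor category follows \cite{DM}. Finally, Theorem \ref{thm:counter}
reflects the known fact that the Hochschild-Kostant-Rosenberg map needs
a Todd correction to become multiplicative \cite{Ko,CV}; see \cite{Hu}
for the relation of that map to Atiyah classes. Our example shows that
the defect is visible on a single factorization.

Section \ref{sec:model} fixes the axioms and the model. Section
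\ref{sec:finite} treats (A1) and (A2), Section \ref{sec:e} treats (A3)
and Section \ref{sec:star} treats (A4). Theorem \ref{thm:main} is
assembled in Section \ref{sec:proof} and Theorem \ref{thm:counter} is
proved in Section \ref{sec:counter}. Section \ref{sec:concl} lists some
remaining questions. Appendix \ref{app:kernel} matches our formula for
$e$ with that of \cite{BDLT}.

\subsection{Notations and conventions}

\begin{enumerate}
\item We write $\ii=\sqrt{-1}$ and $|x|$ for the parity of $x$.
Commutators, tensor products, symmetric powers and linearity over
differential forms obey the Koszul sign rule. Repeated coordinate
indices are summed.
\item For a $\Z_2$-graded holomorphic vector bundle $E$, let $\cA(E)$
be the space of smooth $E$-valued $(0,\ast)$-forms with its total
$\Z_2$-grading and $\cA_c(E)$ be the subspace of compactly supported
forms. We set $\cA=\cA(\cO_X)$ and view elements of $\cA(Hom(E,E'))$ as
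$\cA$-linear maps $\cA(E)\to\cA(E')$.
\item We fix a holomorphic volume form $\Omega$ and a K\"ahler form
$\omega$. In holomorphic coordinates, $\omega=dz^i\wedge\omega_i$,
where the $\omega_i$ are $\bpd$-closed $(0,1)$-forms. The vector field
$\pd_i=\pd/\pd z^i$ is denoted by $\theta_i$ when it is regarded as
odd.
\item All connections are even and have $(0,1)$-part $\bpd$. The
covariant derivative $\nabla_i$ along $\pd_i$ acts on $(0,\ast)$-forms
through their coefficients. Since the $d\bar z^j$ have antiholomorphic
transition functions, $\nabla_i$ transforms like $\pd_i$ under changes
of coordinates. The $(1,1)$-part of the curvature is $dz^i\wedge F_i$,
where $F_i=[\nabla_i,\bpd]$.
\end{enumerate}

\section{The axioms and the differential model}
\label{sec:model}

\subsection{The axioms}

Consider a superalgebra $\cH$, a $\Z_2$-graded $\C$-linear category
$\cT$ and linear maps $\Tr:\cH\to\C$, $\tr_a:\End_\cT(a)\to\C$ and
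$e_a:\cH\to\End_\cT(a)$. Apart from non-degeneracy and the Cardy
constraint, the conditions imposed on a TFT datum of signature
$\mu\in\Z_2$ in \cite[Section 2]{BDLT} are:
\begin{itemize}
\item[(A1)] $\cH$ is associative, unital, supercommutative and
finite-dimensional, and $\cT$ is Hom-finite.
\item[(A2)] $\Tr$ is even, each $\tr_a$ has parity $\mu$ and
$\tr_b(tt')=(-1)^{|t||t'|}\tr_a(t't)$ for $t:a\to b$ and $t':b\to a$.
\item[(A3)] Each $e_a$ is even, $e_a(1)=1$ and
$e_b(u)\,t=(-1)^{|u||t|}\,t\,e_a(u)$ for $t:a\to b$.
\item[(A4)] $e_a(uv)=e_a(u)e_a(v)$ for all $u,v\in\cH$.
\end{itemize}

\subsection{Twisted Dolbeault complexes}

It is convenient to place the bulk and boundary sectors in one category.

\begin{Definition}
A {\em factorization of weight} $\lambda\in\Z_{\geq0}$ is a
$\Z_2$-graded holomorphic vector bundle $E$ with an odd holomorphic
endomorphism $D$ such that $D^2=\lambda W$. We write $\DD=\bpd+D$ for
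the induced operator on $\cA(E)$, so that $\DD^2=\lambda W$. The
category $\cC$ has the factorizations as objects. If $E$ and $E'$ have
the same weight, then $\Hom_\cC(E,E')$ is the cohomology of
$\cA(Hom(E,E'))$ with respect to $\delta=[\DD,\cdot\,]$. Otherwise it
is zero.
\end{Definition}

The tensor product, under which weights add, makes $\cC$ into a
$\Z_2$-graded symmetric monoidal category with unit $\cO_X$. In weight
zero we have $\delta=\DD$ on $\cA(E)=\cA(Hom(\cO_X,E))$ and we set
$\rH(E)=\Hom_\cC(\cO_X,E)$.

The category $\HDF(X,W)$ is the weight one part of $\cC$. The bundle
$\wedge TX$, with the odd derivation given by $D\theta_i=-\ii\pd_iW$,
has weight zero. One sets $\PV(X)=\cA(\wedge TX)$ and
$\HPV(X,W)=\rH(\wedge TX)$.

\subsection{Traces and bulk-boundary maps at cochain level}

Let $a=(E,D)$ have weight one. The traces are given on compactly
supported forms by:
\begin{equation}
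\label{traces}
\Tr(u)=\int_X\Omega\wedge(\Omega\lrcorner\,u_d)~,\qquad
\tr_a(t)=\int_X\Omega\wedge\str(t)~,
\end{equation}
where $u_d$ is the component of $u\in\cA_c(\wedge TX)$ of polyvector
rank $d$ and $t\in\cA_c(End(E))$.

For a factorization of any weight $\lambda$, endowed with a connection,
consider the locally defined odd $End(E)$-valued forms:
\begin{equation}
\label{B}
B_i=-\ii\big([\nabla_i,\DD]-\lambda\omega_i\big)
=-\ii\big(\nabla_iD+F_i-\lambda\omega_i\big)~.
\end{equation}
They transform like the $\theta_i$. In weight one, the {\em
bulk-boundary map} $e_a:\PV(X)\to\cA(End(E))$ is the even $\cA$-linear
map given by $e_a(1)=1$ and:
\begin{equation}
\label{e}
e_a(\theta_{i_1}\cdots\theta_{i_k})=\frac1{k!}\sum_{\tau\in\mathfrak S_k}
\sgn(\tau)\,B_{i_{\tau(1)}}\cdots B_{i_{\tau(k)}}~.
\end{equation}
For a Chern connection, this is the map of \cite{BDLT} up to the sign
computed in Appendix \ref{app:kernel}.

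\section{Finiteness and cohomological traces}
\label{sec:finite}

\subsection{A homotopy which localizes and regularizes}

\begin{Proposition}
\label{prop:finite}
Let $E$ be a $\Z_2$-graded holomorphic vector bundle on any
$d$-dimensional complex manifold and $D$ be an odd holomorphic
endomorphism of $E$ with $D^2=0$. Assume that $\ker D_x=\im D_x$ for
all $x$ outside a compact set $Z$. Then, for the differential
$\delta=\bpd+D$, the inclusion $\cA_c(E)\subset\cA(E)$ is a homotopy
equivalence and $\rH(E)$ is finite-dimensional. Every class has a
representative with compact support in any given neighborhood of $Z$.
\end{Proposition}

\begin{proof}
We invert $\bpd$ near $Z$ and $D$ away from $Z$. Inside the given
neighborhood, cover $Z$ by small coordinate balls $U_1,\dots,U_n$ over
which $E$ is holomorphically trivial. Choose $\chi_j\in C_c^\infty(U_j)$
such that $\rho=\sum_j\chi_j^2$ equals $1$ near $Z$ and let $K$ be the
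union of their supports. Call an operator on $\cA(E)$ {\em
regularizing} if its values are supported in $K$ and if it extends to
continuous maps of Sobolev spaces
$L^2_{k,\mathrm{loc}}\to L^2_{k+1,\mathrm{loc}}$ for all $k\geq0$. Such
operators are stable under sums, under composition and under
composition on either side with smooth bundle maps.

Regard $U_j$ as an open subset of a flat complex torus. On the torus,
let $\mathrm{av}$ be the projection onto constant forms and let
$\kappa=\bpd^\ast\Box^{-1}(1-\mathrm{av})$, where
$\Box=[\bpd,\bpd^\ast]$. Then $\kappa$ is a Fourier multiplier of order
$-1$ and $[\bpd,\kappa]=1-\mathrm{av}$. Hence $h_j=\chi_j\kappa\chi_j$
is regularizing, and so is:
\[
[\delta,h_j]-\chi_j^2=-\chi_j\,\mathrm{av}\,\chi_j+(\bpd\chi_j)\kappa\chi_j
-\chi_j\kappa(\bpd\chi_j)+[D,h_j]~.
\]
Give the even and odd parts of $E$ Hermitian metrics. Outside $Z$, the
bundle map $[D,D^\ast]$ is invertible and commutes with $D$. Thus
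$h_0=(1-\rho)D^\ast[D,D^\ast]^{-1}$ is a globally defined smooth odd
endomorphism of $E$ with $[\delta,h_0]=1-\rho+(\bpd h_0)$. For
$h=h_0+\dots+h_n$, we obtain:
\[
S:=1-[\delta,h]=-(\bpd h_0)+\text{a regularizing operator}~.
\]
The bundle map $(\bpd h_0)$ raises form degree, so its $(d+1)$-st power
vanishes. Therefore $T=S^{d+1}$ is regularizing. Since $S$ commutes
with $\delta$, we have:
\begin{equation}
\label{homotopy}
1-T=[\delta,\,h(1+S+\dots+S^d)]~.
\end{equation}
This homotopy preserves $\cA_c(E)$, so $T$ is a homotopy inverse of the
inclusion. Moreover, the space $\cZ$ of smooth cocycles supported in
$K$ surjects onto $\rH(E)$.

Let $\overline\cZ$ be the $L^2$-closure of $\cZ$. By Rellich's lemma,
$T$ is a compact operator on $\overline\cZ$, so $(1-T)\overline\cZ$ has
finite codimension in $\overline\cZ$ by Riesz's theorem. Suppose that
$z\in\cZ$ equals $(1-T)y$ with $y\in\overline\cZ$. By induction,
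$y=z+Ty$ lies in every Sobolev space, so $y$ is smooth. It is closed,
being an $L^2$-limit of cocycles, so $z$ is exact by \eqref{homotopy}.
Hence $\dim\rH(E)\leq\dim\big(\overline\cZ/(1-T)\overline\cZ\big)<\infty$.
\end{proof}

\subsection{Application to the bulk and boundary sectors}

\begin{Corollary}
\label{cor:traces}
If $Z_W$ is compact, then $\HPV(X,W)$ is finite-dimensional,
$\HDF(X,W)$ is Hom-finite and \eqref{traces} induces traces on them
which satisfy {\rm (A2)} with $\mu=d$ mod $2$.
\end{Corollary}

\begin{proof}
At a point outside $Z_W$, some derivative of $W$, say $\pd_1W$, is
non-zero. Multiplication by $\ii\theta_1/\pd_1W$ contracts the fiber of
$\wedge TX$ at that point. If $(E,D)$ and $(E',D')$ have weight one,
differentiating $D'^2=W$ in a holomorphic frame gives
$[D',\pd_1D']=\pd_1W$, so composition with $\pd_1D'/\pd_1W$ contracts
the fiber of $Hom(E,E')$. Proposition \ref{prop:finite} therefore
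applies to both bundles. It gives finiteness and lets us compute
cohomology with compact supports.

Since $(Du)_d=0$ and $\str[D,t]=0$, the integrands in \eqref{traces}
are exact when $u$ and $t$ are coboundaries. By Stokes' theorem, both
traces descend to compactly supported cohomology. The first sees only
$(0,d)$-forms valued in $\wedge^dTX$, which are even. The second sees
only $(0,d)$-forms valued in even endomorphisms, which have parity $d$.
Cyclicity holds pointwise for the supertrace.
\end{proof}

\section{Cohomological bulk-boundary maps}
\label{sec:e}

\subsection{The Atiyah action}

\begin{Definition}[cf.\ \cite{KP}]
Let $\fg=\cO_Xc\oplus TX$ be the factorization of weight zero in which
$c$ is even, $TX$ is odd, $Dc=0$ and $D\theta_i=-\ii(\pd_iW)c$. For a
factorization $E$ of weight $\lambda$ with a connection, the {\em
Atiyah action} is the even $\cA$-linear map:
\[
\alpha_E:\cA(\fg\otimes E)\to\cA(E)~,\qquad
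\alpha_E(\theta_i\otimes s)=B_is~,\quad\alpha_E(c\otimes s)=\lambda s~.
\]
\end{Definition}

\begin{Proposition}
\label{prop:natural}
The map $\alpha_E$ is a cocycle whose class does not depend on the
connection. For every morphism $t:E\to E'$ of $\cC$, we have
$\alpha_{E'}(1\otimes t)=t\,\alpha_E$ in $\cC$.
\end{Proposition}

\begin{proof}
Applying $[\nabla_i,\cdot\,]$ to $\DD^2=\lambda W$ gives
$\delta B_i=-\ii\lambda\pd_iW$, which says that $\alpha_E$ is a
cocycle. Applying it to $[\DD,t]=0$, for a cocycle $t$, gives:
\begin{equation}
\label{key}
[B_i,t]=\ii\,\delta[\nabla_i,t]~.
\end{equation}
Hence $\alpha_{E'}(1\otimes t)-t\,\alpha_E=(-1)^{|t|}\delta\beta$,
where $\beta$ is the globally defined $\cA$-linear map with
$\beta(\theta_i\otimes s)=\ii[\nabla_i,t]s$ and $\beta(c\otimes s)=0$.
Independence of the connection is the case $t=1$, with different
connections on the source and target.
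\end{proof}

\subsection{Centrality}

We view $S^n\fg$ as a direct summand of $\fg^{\otimes n}$ by averaging
over permutations. Setting $c=1$ gives a map of factorizations
$\pi:S^n\fg\to\wedge TX$, which identifies $S^n\fg$ with the
polyvectors of rank at most $n$. It is an isomorphism for $n\geq d$.

Let $\alpha_E^n:\fg^{\otimes n}\otimes E\to E$ be the $n$-fold iterate
of $\alpha_E$. If $a=(E,D)$ has weight one, then $c$ acts as the
identity and \eqref{e} reads:
\begin{equation}
\label{ealpha}
e_a(\pi p)=\alpha_E^n\circ(p\otimes1_E)~,\qquad p\in\cA(S^n\fg)~.
\end{equation}

\begin{Corollary}
\label{cor:central}
The maps $e_a$ descend to cohomology, where they are independent of the
connections and satisfy {\rm (A3)}.
\end{Corollary}

\begin{proof}
They are even and unital by definition. Take $n=d$ in \eqref{ealpha}.
By Proposition \ref{prop:natural}, $\alpha_E^d$ is an even cocycle
whose class is natural in $E$ and independent of the connection. Thus
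$e_a$ is a chain map, and for $t:a\to b=(E',D')$ and
$p\in\rH(S^d\fg)$ we have:
\[
t\,e_a(\pi p)=\alpha_{E'}^d(1\otimes t)(p\otimes1)
=(-1)^{|p||t|}e_b(\pi p)\,t~.\qedhere
\]
\end{proof}

\section{The corrected bulk product}
\label{sec:star}

\subsection{The Lie algebra $\fg$}

We write identities between morphisms of $\cC$ using variables. A
permutation of the variables stands for the symmetry isomorphism of
$\cC$, which includes the Koszul sign.

\begin{Lemma}
\label{lem:Lie}
The bracket $\alpha_\fg$ makes $\fg$ into a Lie algebra in $\cC$ with
$c$ central, and $\alpha_E$ makes each object $E$ into a $\fg$-module.
Every $q\in\rH(S^n\fg)$ is invariant: $\ad\circ(1_\fg\otimes q)=0$,
where $\ad$ is the extension of the bracket to $S^n\fg$ by the Leibniz
rule.
\end{Lemma}

\begin{proof}
Use the trivial connection on $\cO_Xc$ and the Levi-Civita connection
$\Gamma_{ij}^k=\Gamma_{ji}^k$ on $TX$. Then all brackets involving $c$
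vanish, while:
\begin{equation}
\label{bracket}
[\theta_i,\theta_j]=B_i\theta_j=\ii(\bpd\Gamma_{ij}^k)\theta_k
-(\pd_i\pd_jW-\Gamma_{ij}^k\pd_kW)\,c~.
\end{equation}
This is symmetric in $i,j$, which is graded antisymmetry because the
$\theta_i$ are odd. The tensor product connection shows that $\alpha$
acts on tensor products by the Leibniz rule. Hence Proposition
\ref{prop:natural}, applied to the morphism $t=\alpha_E$, gives:
\[
x(ys)=[x,y]s+y(xs)~.
\]
This is the module identity and, for $E=\fg$, the Jacobi identity.
Applied to $q:\cO_X\to S^n\fg\subset\fg^{\otimes n}$, the same
proposition gives $\ad\circ(1\otimes q)=q\,\alpha_{\cO_X}=0$.
\end{proof}

\subsection{Construction of the product}

For an ordinary complex Lie algebra $L$, the PBW theorem says that
symmetrization $S(L)\to U(L)$ is an isomorphism of filtered $L$-modules
whose associated graded map is an algebra isomorphism. Let $\star$ be
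the product of $U(L)$, transported to $S(L)$. Taking $L$ to be free on
the $x_i$ and $y_j$, we obtain a universal formula:
\begin{equation}
\label{star}
(x_1\cdots x_m)\star(y_1\cdots y_n)=x_1\cdots x_my_1\cdots y_n+\dots~,
\end{equation}
where the dots are a linear combination of products of fewer than $m+n$
Lie monomials, each variable occurring once in each product.

Formula \eqref{star} involves only brackets and permutations, so it
defines morphisms
$S^m\fg\otimes S^n\fg\to\bigoplus_{k\leq m+n}S^k\fg$ in $\cC$.
Composing them with $p\otimes q$ defines a product $p\star q$ on
$\cS=\bigoplus_{n\geq0}\rH(S^n\fg)$. By Proposition \ref{prop:natural},
it depends only on $(X,W)$.

\begin{Proposition}
\label{prop:star}
The product $\star$ descends along $\pi:\cS\to\HPV(X,W)$ to an
associative and supercommutative product with unit $1$, for which
$e_a(u\star v)=e_a(u)e_a(v)$. If $u$ and $v$ have representatives of
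polyvector ranks at most $m$ and $n$, then $u\star v-u\wedge v$ has a
representative of rank less than $m+n$.
\end{Proposition}

\begin{proof}
A multilinear identity which holds for free Lie algebras and their free
modules is, by the definition of these free objects, a linear
combination of instances of antisymmetry, the Jacobi identity and the
module identity. By Lemma \ref{lem:Lie}, it therefore holds in $\cC$
(cf.\ \cite{DM}). We apply this to the following properties of
$S(L)\simeq U(L)$, where $x,x_i\in L$ and $p,q\in S(L)$:
\begin{itemize}
\item[(a)] The product $\star$ is associative with unit $1$. On any
module, the symmetrized action of $p\star q$ is the composite of those
of $p$ and $q$.
\item[(b)] The commutator $(x_1\cdots x_m)\star q-q\star(x_1\cdots x_m)$
is a linear combination of terms
$x_{i_1}\star\dots\star(\ad_{x_{i_r}}q)\star\dots\star x_{i_m}$. Indeed,
$x_1\cdots x_m$ is the average of the $\star$-products of the $x_i$ in
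all orders, and $x\star q-q\star x=\ad_xq$.
\item[(c)] In each term of $x\star q-xq$, the variable $x$ stands
inside a bracket. Indeed, this difference vanishes when $x$ is made
central.
\end{itemize}
By (a), $(\cS,\star)$ is associative and unital. By (b) and the
invariance of $q$, it is supercommutative. By (c), we have
$c\star q=cq$, so $(c-1)\cS$ is an ideal for $\star$. The quotient by
this ideal is the direct limit of the spaces $\rH(S^n\fg)$ under
multiplication by $c$. The map $\pi$ identifies this limit with
$\HPV(X,W)$, since $\pi(cq)=\pi(q)$ and $\pi$ is an isomorphism on
$S^n\fg$ for $n\geq d$. Multiplicativity of $e_a$ follows from (a) and
\eqref{ealpha}. The last assertion follows from \eqref{star} upon
lifting $u$ and $v$ to $S^m\fg$ and $S^n\fg$.
\end{proof}

\subsection{Simplification in the presence of a holomorphic connection}

\begin{Proposition}
\label{prop:flat}
If $Z_W$ is compact and $TX$ has a holomorphic connection on an open
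neighborhood $U$ of $Z_W$, then $\star$ is the wedge product of
$\HPV(X,W)$.
\end{Proposition}

\begin{proof}
Consider the maps $\HPV_c(U,W)\to\HPV(X,W)\to\HPV(U,W)$, where the
subscript indicates compact supports. By Proposition \ref{prop:finite},
the first is surjective and the composite is bijective. Hence
restriction to $U$ is injective. It respects both products, so we can
work on $U$.

Computed with the holomorphic connection, the bracket \eqref{bracket}
takes values in $\cO_Xc$, so all double brackets vanish. For Lie
algebras with this property, the Campbell-Hausdorff formula reads
$\exp(x)\star\exp(y)=\exp(x+y+\frac12[x,y])$. After polarization, it
says that $\star$ is $\exp(\Phi/2)$ followed by the commutative
product, where:
\[
\Phi(x_1\cdots x_m\otimes q)=\sum_{r=1}^m
x_1\cdots\widehat{x_r}\cdots x_m\otimes\ad_{x_r}q~.
\]
This identity passes to $\cC$ as before. For $p,q\in\cS$, invariance
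gives $\Phi(p\otimes q)=0$, so $p\star q=pq$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

The wedge product makes $\PV(X)$ into a unital supercommutative
dg-algebra. Hence Corollary \ref{cor:traces} gives (A1) and (A2), while
Corollary \ref{cor:central} gives (A3). This proves the first part of
Theorem \ref{thm:main}. Properties (A2) and (A3) involve the algebra
structure of $\cH$ only through its unit, so they remain true for
$\star$, and the second part follows from Proposition \ref{prop:star}.
The third part is Proposition \ref{prop:flat}; when $Z_W$ is finite,
take $U$ to be a disjoint union of coordinate balls. \qed

\section{Failure of multiplicativity for the wedge product}
\label{sec:counter}

We now prove Theorem \ref{thm:counter}. In this section, $\tr$ is the
ordinary matrix trace, $\equiv$ is equality modulo $\bpd$-exact forms,
indices run over $\{1,2\}$ and $\epsilon$ is the antisymmetric symbol
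with $\epsilon^{12}=\epsilon_{12}=1$.

\subsection{The example}

Let $M=Y\times Y$, so that $X=M\times\C$ and $Z_W=M\times\{0\}$ is
compact. Let $\sigma$ and $\sigma'$ be the pull-backs of a holomorphic
volume form of $Y$ from the first and second factors. Since $M$ is
smooth and projective, the structure sheaf of the diagonal $\Delta$ has
a finite resolution by vector bundles. We have
$\ch_2(\cO_\Delta)=[\Delta]$ and
$\int_\Delta\bar\sigma\wedge\sigma'\neq0$. Hence some bundle $P$ in the
resolution satisfies:
\begin{equation}
\label{P}
\int_M\bar\sigma\wedge\sigma'\wedge\tr(F\wedge F)\neq0~,
\end{equation}
where $F$ is the curvature of a Chern connection $\nabla$ on $P$. Pull
$(P,\nabla)$ back to $X$ and use coordinates $z^1,z^2$ on the first
factor in which $\sigma=dz^1\wedge dz^2$. Set:
\[
a=\left(P\oplus P,\ \begin{bmatrix}0&w\\ w&0\end{bmatrix}\right)~,\qquad
u=\theta_1\theta_2~.
\]
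Then $u$ is a global holomorphic bivector with $\delta u=0$ and
$u\wedge u=0$. By Corollary \ref{cor:central}, the class of $e_a(u)$
can be computed using $\nabla\oplus\nabla$.

\subsection{Computation of $e_a(u)^2$}

Since $D$ vanishes along $w=0$, restricting to $M$ and taking the trace
of the upper left block is a chain map to the Dolbeault complex of $M$.
Let $\gamma$ be the image of $e_a(u)^2$ under this map. It suffices to
show that $\gamma\not\equiv0$.

Choose a Hermitian metric on $TY$ for which $\sigma$ has constant norm.
Let $\Gamma_{ij}^m$ be its Chern connection, with curvature
$R=dz^i\wedge R_i$. The matrices $R_i$ have entries
$R_{ij}^m=-\bpd\Gamma_{ij}^m$ and are traceless. We pull them back to
$M$ from the first factor.

\begin{Lemma}
\label{lem:gamma}
We have $\gamma\equiv\frac1{12}\tr(R_1R_2)\tr(F_1F_2)$.
\end{Lemma}

\begin{proof}
Set $x=F_1-\omega_1$ and $y=F_2-\omega_2$ on $M$. Since
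$\nabla_1D=\nabla_2D=0$, formulas \eqref{B} and \eqref{e} give
$\gamma=\frac14\tr\big((xy-yx)^2\big)$. Graded cyclicity of the trace
on matrix-valued $1$-forms gives:
\[
\tr\big((xy\mp yx)^2\big)=\pm2\tr(x^2y^2)~.
\]
Let $N_{ij}=F_iF_j+F_jF_i$. The $\omega_i$ are scalar $1$-forms, so
$N_{11}=2x^2$, $N_{22}=2y^2$ and $N_{12}=xy+yx$. Therefore:
\begin{equation}
\label{gammaN}
\epsilon^{ik}\epsilon^{jl}\tr(N_{ij}N_{kl})
=2\tr(N_{11}N_{22})-2\tr(N_{12}^2)=12\tr(x^2y^2)=24\gamma~.
\end{equation}
Applying $[\nabla_i,\cdot\,]$ to $\bpd F_j=0$ gives
$\bpd[\nabla_i,F_j]=-N_{ij}$, and hence:
\[
\bpd\big([\nabla_i,F_j]-\Gamma_{ij}^mF_m\big)=-N_{ij}+R_{ij}^mF_m~.
\]
The expression in parentheses is a covariant derivative, so it is a
global tensor. We can thus replace the closed tensor $N_{ij}$ by the
cohomologous tensor $R_{ij}^mF_m$ in \eqref{gammaN}. Using
$\tr(F_mF_n)=\epsilon_{mn}\tr(F_1F_2)$,
$\epsilon^{jl}\epsilon_{mn}=\delta^j_m\delta^l_n-\delta^j_n\delta^l_m$
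and $\tr R_i=0$, we find:
\[
24\gamma\equiv-\epsilon^{ik}\epsilon^{jl}\epsilon_{mn}R_{ij}^mR_{kl}^n\tr(F_1F_2)
=\epsilon^{ik}\tr(R_iR_k)\tr(F_1F_2)=2\tr(R_1R_2)\tr(F_1F_2)~.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The integral over $Y$ of $\tr(R\wedge R)=-2\sigma\wedge\tr(R_1R_2)$ is
a non-zero multiple of $c_2(Y)=24$. Since $H^{0,2}(Y)=\C\bar\sigma$, we
have $\tr(R_1R_2)\equiv k\bar\sigma$ for some constant $k\neq0$.
Likewise, $\sigma'\wedge\tr(F\wedge F)=-2\sigma'\wedge\sigma\wedge\tr(F_1F_2)$.
Lemma \ref{lem:gamma}, Stokes' theorem and \eqref{P} now give:
\[
\int_M\sigma\wedge\sigma'\wedge\gamma
=-\frac k{24}\int_M\bar\sigma\wedge\sigma'\wedge\tr(F\wedge F)\neq0~.
\]
Thus $\gamma$ is not $\bpd$-exact and $e_a(u)^2\neq0$ in $\HDF(X,W)$.
\end{proof}

\section{Conclusions and further directions}
\label{sec:concl}

For every pair with compact critical set, the spaces, traces and
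(normalized) bulk-boundary maps of \cite{BDLT} satisfy (A1)--(A4) when
the bulk product is $\star$. With the wedge product they satisfy
(A1)--(A3), but in general not (A4). In particular,
\cite[Conjecture 1.2]{BDLT}, which predicts a full TFT datum, also
needs to be reformulated.

By analogy with \cite{Ko,CV}, we expect that contraction with a square
root of the Todd class carries the wedge product to $\star$. This would
allow one to keep the wedge product and to modify $e$ instead. We have
neither proved nor used this deeper statement. Non-degeneracy of the
boundary traces, and of the bulk trace for the wedge product, is proved
in \cite{DL}. We have not addressed bulk non-degeneracy or the Cardy
constraint for $\star$.

\appendix

\section{The disk kernel in local coordinates}
\label{app:kernel}

Write $\Omega=\varphi\,dz^1\wedge\dots\wedge dz^d$. In
\cite[Sections 7 and 9]{BDLT}, the bulk-boundary map is defined as
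$e^B_a(u)=\Omega\lrcorner_0(u\Pi)$, with the disk kernel:
\[
\Pi=\frac1{d!\,\varphi}\,\epsilon^{i_1\dots i_d}
(\theta_{i_1}+\ii V_{i_1})\cdots(\theta_{i_d}+\ii V_{i_d})~,\qquad
V_i=\nabla_iD+F_i-\omega_i~.
\]
Here $\nabla$ is a Chern connection and the $\theta_i$ anticommute with
the $V_j$. The operator $\Omega\lrcorner_0$ sends
$\theta_d\cdots\theta_1t$ to $\varphi t$ for $t\in\cA(End(E))$ and
kills terms of lower polyvector rank.

Since $\ii V_i=-B_i$, the element $\varphi\Pi$ is obtained by expanding
$Q=(\theta_1-b_1)\cdots(\theta_d-b_d)$ in auxiliary anticommuting
variables $b_i$ and replacing each monomial in the $b_i$ by the
antisymmetrized product of the corresponding $B_i$. We have
$(\theta_i-b_i)Q=0$, so $u(\theta)Q=u(b)Q$. The part of this element of
rank $d$ in $\theta$ is $u(b)\,\theta_1\cdots\theta_d$. Hence the part
of $u\Pi$ of rank $d$ is $\varphi^{-1}e_a(u)\,\theta_1\cdots\theta_d$,
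which gives:
\[
e_a^B(u)=(-1)^{d(d-1)/2}\,(-1)^{d|u|}\,e_a(u)~.
\]
The map $u\mapsto(-1)^{d|u|}u$ is an automorphism of any superalgebra,
so the second sign has no effect on (A3) or (A4). The first sign must
be removed in order to have $e_a(1)=1$. In the example of Section
\ref{sec:counter} we have $d=5$ and $u$ is even, so $e_a^B(u)=e_a(u)$.

\end{document}
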